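\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\HH}{\mathcal{H}}
\title{Random Tur\'an Numbers of Non-Sidorenko Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A large $F$-free subgraph of the random $r$-graph $G^r_{n,p}$ can be found by intersecting it with a fixed $r$-graph having few copies of $F$ and deleting an edge from each remaining copy. We prove that this is optimal up to a constant factor for every strictly balanced, $r$-partite, non-Sidorenko $F$, in a polynomial range of $p$ above the threshold. The same holds for all $p$ above the threshold for wide classes of hypergraph expansions, including the $r$-expansions of all strictly balanced graphs containing a triangle when $r$ is large. It follows that the exponent of the random Tur\'an number is determined by the Sidorenko gap, which shows that a lower bound of Nie and Spiro is tight in these cases.

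We also determine the order of magnitude for the loose triangle in every uniformity and for all $p$. The subpolynomial factor left open by Nie, Spiro and Verstra\"ete turns out to be polynomially equivalent to the density in the Ruzsa--Szemer\'edi problem.
\end{abstract}

\section{Introduction}

For $r$-uniform hypergraphs ({\em $r$-graphs}) $G$ and $F$, let $\ex(G,F)$ be the largest number of edges in an $F$-free subgraph of $G$. When $G$ is the binomial random $r$-graph $G^r_{n,p}$, this is the {\em random Tur\'an number} of $F$. If $F$ is not $r$-partite, its behavior is described by the theorems of Conlon and Gowers~\cite{CG} and Schacht~\cite{Sch}. For $r$-partite $F$ there is no general answer. Even cycles and complete bipartite graphs were treated by Morris and Saxton~\cite{MS}, loose even cycles by Mubayi and Yepremyan~\cite{MY} and Nie~\cite{Nie2}, and general upper bounds were given by Jiang and Longbrake~\cite{JL}.

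In those examples the random Tur\'an number is almost independent of $p$ for a long range above the threshold. Nie, Spiro and Verstra\"ete~\cite{NSV} found that the {\em loose triangle} $T^r$, which has three edges meeting pairwise in three distinct single vertices, behaves differently. By their work for $r=3$ and that of Nie~\cite{Nie1} for $r\ge4$, asymptotically almost surely (a.a.s.)
\begin{equation}\label{known}
\ex(G^r_{n,p},T^r)=n^{o(1)}\bigl(p^{\frac1{2r-3}}n^2+pn^{r-1}\bigr)\qquad\text{for } p\ge n^{-r+3/2}.
\end{equation}
Nie and Spiro~\cite{NS1} traced this growth to the failure of Sidorenko's inequality for $T^r$, and proved a corresponding lower bound for all hypergraphs. In this paper we prove matching upper bounds, and we do so up to a constant factor.

\subsection{The deletion method}

Let $F$ be an $r$-graph with $v$ vertices, none isolated, and $k\ge3$ edges. Write $N(G)$ for the number of copies of $F$ in $G$, and define
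\[ b(p)=b_F(n,p)=\max\{e(G): G\subseteq K_n^r,\ p^{k-1}N(G)\le e(G)\}. \]
This is a deterministic supersaturation function. The deletion method, applied inside an optimal $G$, gives $\ex(G^r_{n,p},F)=\Omega(p\,b(p))$.

Let $t_F(H)$ be the probability that a uniformly random map $V(F)\to V(H)$ is a homomorphism, and let $t(H)=r!\,e(H)/v(H)^r$. The {\em Sidorenko gap} $s=s(F)$ of an $r$-partite $F$ is the least $s\ge0$ such that $t_F(H)\ge t(H)^{k+s}$ for all $r$-graphs $H$. It is finite, and $F$ is {\em Sidorenko} if $s=0$. Put
\[ p_0=n^{-\frac{v-r}{k-1}},\qquad \Psi(p)=p_0n^r\,(p/p_0)^{\frac{s}{k-1+s}} . \]
The lower bound of~\cite{NS1} states that a.a.s.\ $\ex(G^r_{n,p},F)\ge n^{-o(1)}\Psi(p)$ for $p\ge p_0$.

We call $F$ {\em strictly balanced} if $\frac{e(F')-1}{v(F')-r}<\frac{k-1}{v-r}$ for every proper subgraph $F'$ with at least two edges. Equivalently,
\[ \beta(F):=\max_{F'\subset F,\ 2\le e(F')<k}\ \frac{v-v(F')}{k-e(F')}\ <\ \frac{v-r}{k-1}. \]
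For such $F$, the deletion method in $K_n^r$ gives $\ex(G^r_{n,p},F)=\Theta(pn^r)$ when $n^{-r}\ll p\le p_0$. We therefore consider only $p\ge p_0$.

\begin{thm}\label{T-gen}
Let $r\ge2$ and let $F$ be a strictly balanced $r$-partite $r$-graph which is not Sidorenko. If $p_0\le p\le n^{-\beta(F)}$, then a.a.s.
\[ \ex(G^r_{n,p},F)=\Theta\bigl(p\,b(p)\bigr). \]
Moreover, there is $\eta>0$ such that for $p_0\le p\le n^{\eta}p_0$, a.a.s.\ $n^{-o(1)}\Psi(p)\le\ex(G^r_{n,p},F)=O(\Psi(p))$.
\end{thm}

This covers all odd loose cycles in all uniformities $r\ge3$, since Conlon, Lee and Sidorenko~\cite{CLS} showed that these are not Sidorenko. The hypothesis cannot be dropped: for $F=C_4$, deletion is off by an unbounded logarithmic factor~\cite{KKS}. A constant-factor bound in terms of an extremal function of unknown order is reminiscent of the counting results for progression-free sets in~\cite{BLS,MOR}.

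\subsection{Expansions}

The {\em $r$-expansion} $F^{(r)}$ of an $\ell$-graph $F$ is obtained by adding $r-\ell$ new vertices to each edge. Nie and Spiro~\cite{NS2} determined its random Tur\'an number up to logarithmic factors, for all $p$ and large $r$, when $F$ is strictly balanced and Sidorenko. They noted that the non-Sidorenko case was largely unknown. Our main theorem addresses that case. Write $s_r=s(F^{(r)})$; in the statement, $b$, $p_0$ and $\Psi$ refer to $F^{(r)}$.

\begin{thm}\label{T-exp}
Let $\ell\ge2$ and let $F$ be a strictly balanced $\ell$-graph with no vertex lying in all edges. There are $J,\eta>0$ such that the following holds for every sufficiently large $r$ satisfying
\begin{equation}\label{reg}
0<s_{r-J}\le(1+\eta)s_r .
\end{equation}
For all $p_0\le p\le1$, a.a.s.\ $\ex(G^r_{n,p},F^{(r)})=\Theta(p\,b(p))$, and
\[ n^{-o(1)}\Psi(p)+\Omega(pn^{r-1})\ \le\ \ex(G^r_{n,p},F^{(r)})\ \le\ O\bigl(\Psi(p)+pn^{r-1}\bigr). \]
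Condition~\eqref{reg} holds for all large $r$ if $F$ contains $K^\ell_{\ell+1}$. If $F$ is a graph of odd girth, it holds for all but $O(\log R)$ of the integers $r\le R$.
\end{thm}

The gap can often be computed. Call a graph {\em triangle-connected} if any two of its edges are joined by a sequence of triangles in which consecutive triangles share an edge. Cliques and wheels are strictly balanced and triangle-connected.

\begin{cor}\label{C-exp}
Let $F$ be a strictly balanced triangle-connected graph and let $\theta=\frac{v(F)-2}{e(F)-1}$. For large $r$ and $p\ge n^{-(r-2+\theta)}$, a.a.s.
\[ \ex(G^r_{n,p},F^{(r)})=p^{\frac{\theta}{r-2+\theta}}n^{2-o(1)}+\Theta(pn^{r-1}). \]
\end{cor}

\subsection{Triangle-free subgraphs of random hypergraphs}

For triangles we need no restriction on $r$. Let $\rho_r(t)\,t^2$ be the largest number of edges in a linear $T^r$-free $r$-graph on $t$ vertices. By Ruzsa and Szemer\'edi~\cite{RS} and Erd\H os, Frankl and R\"odl~\cite{EFR}, we have $\rho_r(t)\to0$ and $\rho_r(t)=t^{-o(1)}$.

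\begin{thm}\label{T-tri}
Let $r\ge3$ and $n^{-r+3/2}\le p\le1$. Put $L_3=p^{1/2}n^2$, and $L_r=pn^{r-1}$ for $r\ge4$. Then a.a.s.
\[ \ex(G^r_{n,p},T^r)=\Theta\bigl(p\,b(p)+L_r\bigr). \]
Moreover, with $t=\lceil rp^{2/(2r-3)}n\rceil$, there are constants $c,C>0$ such that a.a.s.
\[ c\Bigl(\rho_r(t)\,p^{\frac1{2r-3}}n^2+L_r\Bigr)\le\ex(G^r_{n,p},T^r)\le C\Bigl(\rho_r(t)^{\frac1{2r-1}}\,p^{\frac1{2r-3}}n^2+L_r\Bigr). \]
\end{thm}

For $r=3$ the earlier bounds~\cite{NSV} were $p^{1/3}n^2e^{-O(\sqrt{\log n})}$ from below and, for $n^{-3/2+\delta}\le p\le n^{-\delta}$, $p^{1/3}n^2(\log n)^{O(1)}$ from above. The authors suggested that the former is nearer the truth. Theorem~\ref{T-tri} gives
\[ \ex(G^3_{n,p},T^3)=o(p^{1/3}n^2)\qquad\text{whenever } n^{-3/2}\ll p\ll1. \]
It also shows that for $p=n^{-x}$ with $0<x<3/2$ fixed, the answer is $p^{1/3}n^2e^{-\Theta(\sqrt{\log n})}$ if and only if $\rho_3(n)=e^{-\Theta(\sqrt{\log n})}$. The latter says that Behrend's construction is essentially optimal for the $(6,3)$-problem.

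\medskip
The proofs have two parts. First, for non-Sidorenko $F$, the cost of successive applications of the container lemma decays geometrically, so no logarithm is lost. Second, the final containers have few copies of $F$ only in a weak sense, and we show that this forces the strong sense used to define $b$.

Throughout, $n$ is large, and $c,C>0$ are constants independent of $n$ and $p$ which may change from line to line. For a vertex set $S$, we write $d(S)$ for the number of edges containing $S$.

\section{Lower Bounds}

We use the random homomorphisms of~\cite{FKP,NSV} together with tensor powers, as in~\cite{CLS,NS1}. Recall that the $j$-th tensor power of $H$ satisfies $t(H^{\otimes j})=t(H)^j$ and $t_F(H^{\otimes j})=t_F(H)^j$.

\begin{lem}\label{L-hom}
Let $G\subseteq K^r_n$ and $K\ge1$. If $p^{k-1}N(G)\le Ke(G)$, then $b(p)\ge e(G)/4K$. More generally, if an $r$-graph $H$ satisfies $p^{k-1}t_F(H)N(G)\le Kt(H)e(G)$, then $b(p)\ge t(H)e(G)/4K$.
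\end{lem}
\begin{proof}
Map $V(G)$ randomly to $V(H)$. Among the edges sent to edges, keep each with probability $1/2K$. The resulting $G'$ satisfies
\[ \E\bigl[e(G')-p^{k-1}N(G')\bigr]\ge \frac{t(H)e(G)}{2K}-\frac{Kt(H)e(G)}{(2K)^k}\ge\frac{t(H)e(G)}{4K}. \]
Some outcome attains this bound, and it is admissible in the definition of $b(p)$. For the first statement, omit the map.
\end{proof}

\begin{cor}\label{C-decay}
If $0<s_0<s(F)$, then for all $0<\tau\le p\le1$,
\[ b(p)\ge c\,(\tau/p)^{\frac{k-1}{k-1+s_0}}\,b(\tau). \]
\end{cor}
\begin{proof}
Fix $H$ with $0<\gamma=t(H)<1$ and $t_F(H)\le\gamma^{k+s_0}$. Let $j\ge1$ be least with $\gamma^{j(k-1+s_0)}\le(\tau/p)^{k-1}$. Apply Lemma~\ref{L-hom} with $K=1$ to $H^{\otimes j}$ and an $r$-graph attaining $b(\tau)$.
\end{proof}

Since $N(K^r_n)\le n^v=p_0^{1-k}n^r$, Lemma~\ref{L-hom} gives $b(\tau)\ge cn^r$ for $\tau\le p_0$. For non-Sidorenko $F$ and $p\ge p_0$, it follows that
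\begin{equation}\label{blow}
p\,b(p)\ge c\,p_0n^r\qquad\text{and}\qquad b(p)\ge n^{r-o(1)}(p_0/p)^{\frac{k-1}{k-1+s}}=n^{-o(1)}\Psi(p)/p .
\end{equation}
If $F$ is not a matching, then $v\le kr-1$, and so $p_0n^r\ge n^{1/(k-1)}$.

\begin{lem}\label{L-low}
If $p\,b(p)\to\infty$, then a.a.s.\ $\ex(G^r_{n,p},F)\ge p\,b(p)/8$.
\end{lem}
\begin{proof}
Let $Z=\ex(G^r_{n,p},F)$ and let $G$ attain $b(p)$. Keep each edge of $G\cap G^r_{n,p}$ with probability $1/2$, and delete an edge from each remaining copy of $F$. This shows $\E Z\ge p\,b(p)/4$.

Deleting an edge of $G^r_{n,p}$ lowers $Z$ by at most one, and at most $Z$ edges have this effect. The Efron--Stein inequality therefore gives $\mathrm{Var}\,Z\le\E Z$, and Chebyshev's inequality finishes the proof.
\end{proof}

Triple systems admit one more construction.

\begin{lem}\label{L-blocks}
If $p\ge n^{-3/2}$, then a.a.s.\ $\ex(G^3_{n,p},T^3)\ge c\,p^{1/2}n^2$.
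\end{lem}
\begin{proof}
Take disjoint sets $X,Y,Z$ of size $\lfloor n/3\rfloor$. Choose $\Theta(p^{1/2}n)$ disjoint blocks $X_i\subset X$ and as many disjoint blocks $Y_i\subset Y$, all of size $\lceil p^{-1/2}\rceil$. For each $i$ and each $z\in Z$, keep one edge of $G^3_{n,p}$ in $X_i\times Y_i\times\{z\}$ if there is one. These events are independent and each has probability at least $1/2$, so a.a.s.\ we keep $\Omega(p^{1/2}n^2)$ edges.

Suppose the kept edges contain a loose triangle. Its vertices of degree two are some $x\in X_i$, $y\in Y_i$ and $z\in Z$. Its two edges through $z$ then both lie in $X_i\times Y_i\times\{z\}$, which is impossible.
\end{proof}

\section{Containers}

Let $0<\tau\le1$. We say that $G$ is {\em $\tau$-covered} if there are families $\U_2,\dots,\U_k$ such that $\U_j$ consists of at most $\tau^{1-j}e(G)$ sets of $j$ edges of $G$, and every copy of $F$ in $G$ contains a member of some $\U_j$. Let $\Phi(\tau)$ be the largest size of a $\tau$-covered subgraph of $K^r_n$. The function $b$ corresponds to allowing only $\U_k$. Describing containers by covers of small weight is an idea of Campos and Samotij~\cite{CS}.

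We use the container method~\cite{BMS,ST} in the following form, where $\triangle_j$ denotes the largest degree of a $j$-set.

\begin{lem}[Balogh, Morris and Samotij~\cite{BMS}]\label{L-BMS}
Let $\HH$ be a nonempty $k$-graph and let $m,l$ be positive integers with $\triangle_j(\HH)\le(m/v(\HH))^{j-1}e(\HH)/l$ for $1\le j\le k$. Then there is a map $f$ from subsets of $V(\HH)$ to subsets of size at most $v(\HH)-2^{-k(k+1)}l$ with the following property: every independent set $I$ has a subset $S$ with $|S|\le(k-1)m$ and $I\setminus S\subseteq f(S)$.
\end{lem}

\begin{lem}\label{L-step}
There is $\delta=\delta(k)\in(0,1)$ with the following property. If $G\subseteq K^r_n$ and $e(G)>\max\{2\Phi(\tau),2^{k+3}\}$, then there is a map $f$ from subsets of $E(G)$ to subgraphs of $G$ with at most $(1-\delta)e(G)$ edges, such that every $F$-free $I\subseteq G$ has a subset $S$ with $|S|\le k(\tau e(G)+1)$ and $I\setminus S\subseteq f(S)$.
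\end{lem}
\begin{proof}
Let $\HH$ be a maximal family of copies of $F$ in $G$ in which every set of $j$ edges, $1\le j\le k$, lies in at most $\lceil\tau^{j-k}\rceil$ members. Call a set {\em saturated} if equality holds. There are at most $2^k\tau^{k-j}|\HH|$ saturated $j$-sets. By maximality, every copy of $F$ contains a saturated set; for members of $\HH$, this set is the copy itself.

Suppose $|\HH|\le2^{-k-1}\tau^{1-k}e(G)$. Then there are at most $\tau^{1-j}e(G)/2$ saturated $j$-sets. The unsaturated edges therefore form a $\tau$-covered $r$-graph with at least $e(G)/2>\Phi(\tau)$ edges, a contradiction. Hence
\[ \triangle_j(\HH)\le2\tau^{j-k}\le2^{k+2}\tau^{j-1}|\HH|/e(G). \]
Now apply Lemma~\ref{L-BMS} on the vertex set $E(G)$ with $m=\lceil\tau e(G)\rceil$ and $l=\lfloor e(G)/2^{k+2}\rfloor$.
\end{proof}

We iterate this lemma and keep track of the sets $S$, following Morris and Saxton~\cite{MS}.

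\begin{prop}\label{P-trans}
Fix $0<\sigma<1$. Suppose that $pB\ge(\log n)^3$ and that $\Phi(p/\lambda)\le\lambda^{1-\sigma}B$ for all $\lambda\ge1$. Then a.a.s.\ $\ex(G^r_{n,p},F)=O(pB)$.
\end{prop}
\begin{proof}
Set $y_i=2B(1-\delta)^{-i}$, and let $m=O(\log n)$ be the least nonnegative integer with $y_m\ge\binom nr$. For $1\le i\le m$, put $\lambda_i=(1-\delta)^{-(i-1)/(1-\sigma)}$ and $\tau_i=p/\lambda_i$. Then
\[ 2\Phi(\tau_i)\le y_{i-1}\qquad\text{and}\qquad\tau_iy_i=\frac{2pB}{1-\delta}\,\lambda_i^{-\sigma}. \]

Let $I$ be $F$-free and let $G_m=K^r_n$. For $i=m,\dots,1$ we define $S_i$ and $G_{i-1}$, with $e(G_{i-1})\le y_{i-1}$, as follows. If $e(G_i)\le y_{i-1}$, put $S_i=\emptyset$ and $G_{i-1}=G_i$. Otherwise apply Lemma~\ref{L-step} to $G_i$, $\tau_i$ and $I\setminus\bigcup_{j>i}S_j$ to obtain $S_i$, and put $G_{i-1}=f(S_i)$.

The sets $S_i\subseteq G_i$ are disjoint subsets of $I$, of sizes at most $z_i:=k(\tau_iy_i+1)$. The $r$-graph $G_{i-1}$ is determined by $S_m,\dots,S_i$, and $I\subseteq G_0\cup\bigcup S_i$. For fixed $G_i$ we have
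\[ \sum_{S\subseteq G_i,\ |S|\le z_i}p^{|S|}\le\lambda_i^{z_i}\sum_{S\subseteq G_i}\tau_i^{|S|}\le\exp\bigl(z_i(1+\log\lambda_i)\bigr). \]
Since the $\lambda_i$ grow geometrically, $\sum_i z_i(1+\log\lambda_i)\le CpB+O(\log^2n)=O(pB)$. So the sum of $p^{\sum|S_i|}$ over all sequences $(S_m,\dots,S_1)$ that can occur is at most $e^{O(pB)}$.

Fix such a sequence and an integer $z\ge9py_0=18pB$. The probability that $G^r_{n,p}$ contains $\bigcup S_i$ and at least $z$ further edges of $G_0$ is at most
\[ p^{\sum|S_i|}(3py_0/z)^z\le p^{\sum|S_i|}e^{-z}. \]
Take $z$ to be a large constant multiple of $pB$. By the union bound, a.a.s.\ every $F$-free $I\subseteq G^r_{n,p}$ has at most $z+\sum z_i=O(pB)$ edges.
\end{proof}

\begin{cor}\label{C-trans}
Let $F$ be $r$-partite, non-Sidorenko and not a matching, and let $p\ge p_0$. If $\Phi(\tau)\le Cb(\tau)$ for all $\tau\le p$, then a.a.s.\ $\ex(G^r_{n,p},F)=\Theta(p\,b(p))$.
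\end{cor}
\begin{proof}
By Corollary~\ref{C-decay} and~\eqref{blow}, Proposition~\ref{P-trans} applies with $B$ a constant multiple of $b(p)$. The lower bound is Lemma~\ref{L-low}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-gen}]
A strictly balanced $F$ is not a matching. Write $\beta=\beta(F)$, and let $G$ be $\tau$-covered with $\tau\le n^{-\beta}$. A set of $j\ge2$ edges lies in at most $Cn^{\beta(k-j)}\le C\tau^{j-k}$ copies of $F$. Summing over the cover gives $N(G)\le C\tau^{1-k}e(G)$, so $e(G)\le Cb(\tau)$ by Lemma~\ref{L-hom}. Corollary~\ref{C-trans} now gives the first statement.

For the second, let $G$ attain $b(p)$ and put $\gamma=t(G)$. If $\gamma^{k+s}\ge2v^2/n$, then at least half of the homomorphisms $F\to G$ are injective, so $N(G)\ge c\gamma^{k+s}n^v$. This yields $\gamma^{k-1+s}\le C(p_0/p)^{k-1}$. In either case,
\[ b(p)\le Cn^r\max\bigl\{(p_0/p)^{\frac{k-1}{k-1+s}},\ n^{-\frac1{k+s}}\bigr\}. \]
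The first term dominates when $p\le n^{1/(k+s)}p_0$, so then $p\,b(p)\le C\Psi(p)$. The lower bound is~\eqref{blow}.
\end{proof}

\section{Proofs of Theorem~\ref{T-exp} and Corollary~\ref{C-exp}}

In this section $v$ and $k$ are the numbers of vertices and edges of the $\ell$-graph $F$, and the forbidden hypergraph is $F^{(r)}$. We call the copy of $F$ underlying a copy of $F^{(r)}$ its {\em core}. As in~\cite{MY,Nie1,NS2}, we build copies by first choosing the core.

Call an $r$-graph {\em $D$-full} if every $(r-1)$-set has degree zero or at least $D$. Repeatedly deleting the edges through an offending set shows that any $G\subseteq K^r_n$ has a $D$-full subgraph missing at most $Dn^{r-1}$ edges.

\begin{lem}\label{L-ext}
There is $D_0=D_0(F,r)$ such that the following holds. If $G$ is $D_0$-full and $\phi:V(F)\to V(G)$ is injective, then at least half of the $\prod_{f\in F}d(\phi(f))$ ways of choosing an edge through each $\phi(f)$ give a copy of $F^{(r)}$ with core $\phi$.
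\end{lem}
\begin{proof}
Let $w\notin S$. For each edge $h\supseteq S\cup\{w\}$, at least $D_0$ edges contain $h\setminus\{w\}$, and each edge containing $S$ arises in this way at most $r$ times. Hence $d(S\cup\{w\})\le(r/D_0)\,d(S)$.

Choose the $k$ edges one at a time, uniformly at random. Each must avoid at most $v+kr$ given vertices, so the failure probability is at most $k(v+kr)r/D_0$.
\end{proof}

The inequality defining the Sidorenko gap also holds for $r$-graphs $W$ with edge weights in $[0,1]$, with the usual weighted densities. To see this, blow up the vertices and sample the edges according to their weights.

\begin{lem}\label{L-gap}
For $r\ge v$ we have $s_r\le\frac{v-\ell}{r-\ell}$ and $(r+1)s_{r+1}\le rs_r$.
\end{lem}
\begin{proof}
Let $H$ be a nonempty $r$-graph on $n$ vertices, let $(X_1,\dots,X_r)$ be a uniformly random ordered edge, and let $h_j$ be the entropy of $(X_1,\dots,X_j)$. By symmetry, $h_j$ is concave in $j$. With $\lambda=\frac{v-\ell}{r-\ell}$, this gives $h_v\ge h_\ell+\lambda(h_r-h_\ell)$.

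Map the core to $X_1,\dots,X_v$ and extend its edges independently and uniformly. This random homomorphism has entropy
\[ h_v+k(h_r-h_\ell)\ge(k+\lambda)h_r-(k+\lambda-1)h_\ell\ge(k+\lambda)\log t(H)+(v+k(r-\ell))\log n , \]
where we used $h_r=\log(t(H)n^r)$ and $h_\ell\le\ell\log n$. Hence $s_r\le\lambda$.

Now let $H$ be an $(r+1)$-graph on $n$ vertices with $t(H)=\gamma>0$, and give each $r$-set $S$ the weight $W(S)=d(S)/n$. Then $t(W)=\gamma$ and $t_{F^{(r+1)}}(H)=t_{F^{(r)}}(W)$. Put $x=2\gamma^{1/(r+1)}$. The $r$-tuples with $W>x$ have density at most $\gamma/x$. By the Loomis--Whitney inequality, the $(r+1)$-tuples all of whose $r$-subtuples have $W>x$ have density at most $(\gamma/x)^{(r+1)/r}\le\gamma/2$. It follows that $t(\min(W,x))\ge\gamma/(2r+2)$.

Applying the definition of $s_r$ to $\min(W,x)/x$ gives
\[ t_{F^{(r+1)}}(H)\ge x^k\Bigl(\frac{\gamma}{(2r+2)x}\Bigr)^{k+s_r}\ge c\,\gamma^{k+\frac{r}{r+1}s_r}. \]
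Applying this to $H^{\otimes j}$ and letting $j\to\infty$ removes the constant $c$.
\end{proof}

Put
\[ \theta=\frac{v-\ell}{k-1},\quad \beta=\beta(F)<\theta,\quad \zeta=\frac{\min\{\theta-\beta,1\}}{2k},\quad J=\ell\lfloor1/\zeta\rfloor,\quad \eta=\zeta/2 . \]
Fix $r$ satisfying~\eqref{reg}, large enough that $r-J\ge v$ and $s_{r-J}\le\zeta$. Write $s=s_r>0$, and note that $p_0=n^{-(r-\ell+\theta)}$.

In an $r$-graph with $\alpha n^r$ edges, call an $\ell$-set {\em heavy} if its degree exceeds $\alpha n^{r-\ell+\zeta}$. Call a copy of $F^{(r)}$ {\em light} if it has a core with no heavy edge. The next lemma says that heavy sets are wasteful: they use up density without reducing the number of light copies.

\begin{lem}\label{L-light}
Let $G\subseteq K^r_n$ be $D_0$-full with $M=\alpha n^r$ edges, where $\alpha\ge1/n$. Then $G$ has at least $cM(\alpha/p_0)^{k-1}\alpha^s$ light copies. If at least half of the edges contain a heavy set, this bound can be multiplied by $n^{\zeta s/2}$.
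\end{lem}
\begin{proof}
In each edge $h$, choose a maximal family of disjoint heavy sets, and let $R(h)$ be the rest of $h$. Thus $R(h)$ contains no heavy set. For some $j$, the set $G_j$ of edges whose family has exactly $j$ members has size at least $M/(2r+2)$. Under the additional hypothesis we may take $j\ge1$.

There are at most $2^rn^{\ell-\zeta}$ heavy sets, so at most $X=(2^rn^{\ell-\zeta})^j$ edges of $G_j$ have any given value of $R(h)$. Put $r'=r-\ell j$. From $|G_j|\le Xn^{r'}$ we get $\alpha\le Cn^{-j\zeta}$, so $j\zeta\le1$. Therefore $s':=s_{r'}$ satisfies $s\le s'\le(1+\zeta/2)s$ and $s'\le\zeta$.

Give each $r'$-set $R$ the weight $W(R)=|\{h\in G_j:R(h)=R\}|/X\in[0,1]$. Then $t(W)\ge c\alpha n^{j\zeta}$. For an $\ell$-set $S$, the sum $\sum_{R\supseteq S}XW(R)$ is at most $d(S)$, and it vanishes if $S$ is heavy. Summing over the maps $\phi:V(F)\to V(G)$ that send every edge to a non-heavy $\ell$-set, we obtain
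\[ \sum_\phi\prod_{f\in F}d(\phi(f))\ge cX^kn^{v+k(r'-\ell)}\,t(W)^{k+s'}\ge c\,\alpha^kn^{v+k(r-\ell)}(\alpha n^{j\zeta})^{s'}. \]

The last factor equals $\alpha^s$ if $j=0$. If $j\ge1$, it is at least $\alpha^sn^{-(s'-s)+\zeta s}\ge\alpha^sn^{\zeta s/2}$. In both cases it is at least $n^{-\zeta}$. Non-injective $\phi$ contribute at most $v^2\alpha^kn^{v+k(r-\ell)}n^{k\zeta-1}$, which is negligible because $(k+1)\zeta<1$. Finally, $\alpha^kn^{v+k(r-\ell)}=M(\alpha/p_0)^{k-1}$, and Lemma~\ref{L-ext} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-exp}]
The $r$-graph of all edges through one vertex is $F^{(r)}$-free, so $b(\tau)\ge\binom{n-1}{r-1}$ for every $\tau$.

We claim that $\Phi(\tau)\le Cb(\tau)$ for all $\tau$. Suppose that some $\tau$-covered $r$-graph has at least $Kb(\tau)$ edges, where $K$ is a large constant. Then $\tau>p_0$. Pass to a $D_0$-full subgraph $G$ containing at least half of the edges, and write $e(G)=M=\alpha n^r$. Then $\alpha\ge1/n$, and the cover satisfies $|\U_j|\le2M\tau^{1-j}$.

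Let $\tau_1^{-1}=\alpha n^{r-\ell+\beta+\zeta}$ and $\tau'=\min\{\tau,\tau_1\}$. Fix a set of $j\ge2$ edges. A light copy containing it is obtained by completing the core, in at most $Cn^{\beta(k-j)}$ ways, and then choosing $k-j$ edges through non-heavy sets. So there are at most $C\tau_1^{j-k}$ such copies. Summing over the cover,
\begin{equation}\label{light}
G\text{ has at most }CM\tau'^{\,1-k}\text{ light copies.}
\end{equation}
On the other hand, Lemma~\ref{L-light} gives at least $cM\tau_1^{1-k}n^{(k-1)(\theta-\beta-\zeta)-\zeta}$ light copies, and the exponent of $n$ is positive. Hence $\tau'=\tau$.

Suppose that at least half of the edges contain a heavy set. Then Lemma~\ref{L-light} and~\eqref{light} give
\[ \alpha^{k-1+s}\le C(p_0/\tau)^{k-1}n^{-\zeta s/2}. \]
This contradicts~\eqref{blow}, since $\alpha n^r\ge b(\tau)$. So at least $M/2$ edges contain no heavy set. All copies formed by these edges are light, so~\eqref{light} and Lemma~\ref{L-hom} give $b(\tau)\ge cM$, with $c$ independent of $K$. This is a contradiction for large $K$, and the claim follows. Corollary~\ref{C-trans} now gives $\ex(G^r_{n,p},F^{(r)})=\Theta(p\,b(p))$ a.a.s.

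Next we estimate $b(p)$. If $b(p)\ge2D_0n^{r-1}$, take a $D_0$-full subgraph with $\alpha n^r\ge b(p)/2$ edges of an $r$-graph attaining $b(p)$. Lemma~\ref{L-light} gives $\alpha^{k-1+s}\le C(p_0/p)^{k-1}$. In either case $p\,b(p)\le C(\Psi(p)+pn^{r-1})$. The lower bound follows from~\eqref{blow} and $b(p)\ge\binom{n-1}{r-1}$.

It remains to check~\eqref{reg}. If $F$ contains $K^\ell_{\ell+1}$, then $s_r\ge1/(r-\ell)$ for all $r>\ell$ by a theorem of Nie and Spiro~\cite{NS1}. By Lemma~\ref{L-gap}, $rs_r$ decreases to a positive limit, so $s_{r-J}/s_r\to1$.

Now let $F$ be a graph of odd girth $g$, with $c_g\ge1$ cycles of length $g$ and chromatic polynomial $P$. Let $H$ be a single $r$-edge. Whitney's expansion of $P$ over edge subsets gives
\[ \frac{t_{F^{(r)}}(H)}{t(H)^k}=\frac{P(r)}{r^v(1-1/r)^k}=1-c_gr^{1-g}+O(r^{-g}). \]
As $t(H)\ge e^{-r}$, we get $s_r\ge r^{-g}/2$ for large $r$. The ratios $s_{r-J}/s_r$ are at least one by Lemma~\ref{L-gap}, and their product over large $r\le R$ telescopes to at most $R^{O(1)}$. So only $O(\log R)$ of them exceed $1+\eta$.
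\end{proof}

\begin{proof}[Proof of Corollary~\ref{C-exp}]
Let $H$ be a linear $T^r$-free $r$-graph with $t$ vertices and $t^{2-o(1)}$ edges. A homomorphism from $T^r$ to $H$ sends all three edges to one edge. Indeed, if two images coincide then all do by linearity, and three distinct images would form a loose triangle.

By triangle-connectedness, every homomorphism $F^{(r)}\to H$ sends all edges to one edge. Hence $t_{F^{(r)}}(H)\le Ct^{2-v-k(r-2)}$, while $t(H)=t^{2-r-o(1)}$. Together with Lemma~\ref{L-gap}, this gives $s_r=\frac{v-2}{r-2}$ for $r\ge v$. Then $\Psi(p)=p^{\theta/(r-2+\theta)}n^2$, and Theorem~\ref{T-exp} applies.
\end{proof}

\section{Proof of Theorem~\ref{T-tri}}

Now $F=T^r$, so $k=3$ and $p_0=n^{-r+3/2}$. The last proof shows that $s=1/(r-2)$, a value known from~\cite{FSSSZ,NS1}.

Let $G$ be $D_0$-full with $M$ edges. For a triple $xyz$ contained in an edge, put
\[ \omega(xyz)=\frac{d(xy)\,d(yz)\,d(xz)}{d(xyz)} . \]
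By Lemma~\ref{L-ext}, this triple is the core of at least $d(xyz)\omega(xyz)/2$ loose triangles. Call the triple {\em $K$-rich} if
\[ \omega(xyz)\ge K\tau^{-2}\qquad\text{and}\qquad\omega(xyz)\ge K\tau^{-1}\max\{d(xy),d(yz),d(xz)\}. \]

\begin{lem}\label{L-rich}
Suppose that the $D_0$-full $r$-graph $G$ contains at least half of the edges of a $\tau$-covered $r$-graph. Then:
\begin{itemize}
\item[(a)] at most $CM/K$ edges of $G$ contain a $K$-rich triple;
\item[(b)] if at least $M/2$ edges of $G$ contain no pair of degree greater than $1/\tau$, then $M\le Cb(\tau)$.
\end{itemize}
\end{lem}
\begin{proof}
Two edges of a loose triangle determine its core up to $r^2$ choices.

For (a), give each triangle with a $K$-rich core the weight $1/\omega$, where $\omega$ is evaluated at the core. The total weight is at least half the number of edges containing a $K$-rich triple. Each triangle has weight at most $\tau^2/K$, and the triangles through two given edges have total weight at most $r^2\tau/K$. By the cover, the total weight is at most $2(1+r^2)M/K$.

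For (b), the edges in question form at most $|\U_3|+r^2|\U_2|/\tau\le CM/\tau^2$ triangles. Now apply Lemma~\ref{L-hom}.
\end{proof}

We also need a pointwise form of the submodularity of entropy. Call an edge $h$ {\em $K$-typical} if, for all $S,S'\subseteq h$,
\[ d(S)\ge\frac{M}{Kn^{|S|}}\qquad\text{and}\qquad d(S)\,d(S')\le K\,d(S\cup S')\,d(S\cap S'). \]

\begin{lem}\label{L-typ}
All but at most $CM/K$ edges are $K$-typical.
\end{lem}
\begin{proof}
The first condition fails for at most $(r+1)M/K$ edges. For the second, apply Markov's inequality to
\[ \sum_h\sum_{S,S'\subseteq h}\frac{d(S)d(S')}{d(S\cup S')d(S\cap S')}\le\sum_{I:\,d(I)>0}\frac1{d(I)}\Bigl(\sum_{S\supseteq I}d(S)\Bigr)^2\le4^r\sum_Id(I)=8^rM. \qedhere\]
\end{proof}

\begin{prop}\label{P-Phi}
For all $0<\tau\le1$, we have $\Phi(\tau)\le C(b(\tau)+\tau^{-1/2}n^2)$ if $r=3$, and $\Phi(\tau)\le Cb(\tau)$ if $r\ge4$.
\end{prop}
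\begin{proof}
First let $r=3$. Take a large constant $K\ge D_0^2$ and put $D=(K/\tau)^{1/2}$. If $\Phi(\tau)\ge2Dn^2$, pass to a $D$-full subgraph $G$ of an extremal $\tau$-covered $3$-graph, keeping at least half of the edges. Any edge of $G$ containing a pair of degree greater than $1/\tau$ is $K$-rich, because the other two degrees have product at least $K/\tau$. Both parts of Lemma~\ref{L-rich} together give $\Phi(\tau)\le Cb(\tau)$.

Now let $r\ge4$, and suppose that $\Phi(\tau)/b(\tau)\to\infty$ along a sequence of pairs $(n,\tau)$. Then $\tau>p_0$. Since $b(\tau)\ge\binom{n-1}{r-1}$, we may pass to a $D_0$-full subgraph $G$ of an extremal $\tau$-covered $r$-graph, with $M\ge\Phi(\tau)/2$ edges. Take $K=\log n$. By Lemmas~\ref{L-rich} and~\ref{L-typ}, there is a $K$-typical edge $h$ which contains no $K$-rich triple, but contains a pair of degree greater than $1/\tau$.

Identify $h$ with a fixed $r$-set. Along a subsequence, there are real numbers $a$, $u$ and $a(S)$, for $S\subseteq h$, such that
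\[ M=n^{r-a+o(1)},\qquad 1/\tau=n^{r-2-a+u+o(1)},\qquad d(S)=n^{r-|S|-a+a(S)+o(1)}. \]
Here $a(\emptyset)=0$ and $a(h)=a\le1$. By typicality, $a(\cdot)$ is nonnegative and supermodular, and hence monotone. Put $g=a/(r-2)\le1/2$. From $M\ge b(\tau)$ and~\eqref{blow} we get $u\le(1-g)/2$.

For a triple $xyz$, let $\Gamma=a(xyz)-a(xy)-a(yz)-a(xz)$, and let $\Gamma^*$ be $\Gamma$ plus the largest of the three pair values. Then $\omega(xyz)=n^{2(r-2-a)+1-\Gamma+o(1)}$. Since no triple is rich, every triple satisfies
\begin{equation}\label{alt}
\Gamma\ge1-2u\ge g\qquad\text{or}\qquad\Gamma^*\ge1-u\ge(1+g)/2 .
\end{equation}

Choose the pair $xy$ with $A=a(xy)$ largest. By the choice of $h$, we have $A\ge u$. By supermodularity, some $z\notin\{x,y\}$ has
\[ P:=a(xyz)-A\le\frac{a-A}{r-2}=g-\frac{A}{r-2}. \]
For $xyz$ we have $\Gamma\le P$. The first alternative in~\eqref{alt} would force $A=0$, hence $u\le0$ and $\Gamma\ge1$, which contradicts $P\le1/2$. So $A+P\ge\Gamma^*\ge(1+g)/2$. In particular $A>0$, and so $g>0$ and $P<g$.

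By supermodularity again, some $z'\notin\{x,y,z\}$ has
\[ Q:=a(xyzz')-a(xyz)\le\frac{a-(1+g)/2}{r-3}\le\frac{a-g}{2(r-3)}=\frac g2 . \]
For the triple $xzz'$ we have $\Gamma\le a(xzz')-a(xz)\le Q<g$. One of its two smallest pair values belongs to a pair containing $x$, so also
\[ \Gamma^*\le a(xzz')-a(x)\le a(xyzz')-a(xy)=P+Q<3g/2\le(1+g)/2 . \]
This contradicts~\eqref{alt}.
\end{proof}

It remains to compare $b$ with the Ruzsa--Szemer\'edi function.

\begin{prop}\label{P-RS}
Let $p\ge p_0$, $t=\lceil rp^{2/(2r-3)}n\rceil$ and $q=n/t$. Then
\[ c\,\rho_r(t)\,n^2q^{r-2}\le b(p)\le C\bigl(\rho_r(t)^{\frac1{2r-1}}n^2q^{r-2}+n^{r-1}\bigr). \]
\end{prop}
\begin{proof}
Note that $q^{2r-3}=\Theta(p^{-2})$. For the lower bound, let $H$ attain $\rho_r(t)$. As shown in the proof of Corollary~\ref{C-exp}, there are at most $Ce(H)$ homomorphisms $T^r\to H$. Apply Lemma~\ref{L-hom} to $H$ and $G=K^r_n$.

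For the upper bound, we may assume $b(p)\ge2D_0n^{r-1}$. Take a $D_0$-full subgraph $G$, with $M\ge b(p)/2$ edges, of an $r$-graph attaining $b(p)$. Write $M=\epsilon n^2q^{r-2}$ and $\epsilon_0=\min\{\epsilon,1\}$. It suffices to prove
\begin{equation}\label{goal}
\epsilon\,\epsilon_0^{2r-2}\le C\rho_r(t).
\end{equation}

We have
\[ \sum_h\sum_{xyz\subseteq h}\omega(xyz)\le2N(G)\le CMq^{2r-3}. \]
So for a large constant $K$, at least $M/2$ edges are $K$-typical and satisfy $\omega\le Kq^{2r-3}$ on all their triples. Call these edges {\em good}. In a good edge every pair has degree at least $\epsilon q^{r-2}/K$, and therefore
\[ \frac{d(xy)}{d(xyz)}=\frac{\omega(xyz)}{d(xz)d(yz)}\le\frac{K^3q}{\epsilon_0^2}. \]
Apply typicality to $S\supseteq\{x,y\}$ and $S'=\{x,y,z\}$, where $z\notin S$. This gives $d(S)\le(K^4q/\epsilon_0^2)\,d(S\cup\{z\})$. Hence every subset $S$ of a good edge with $|S|\ge2$ satisfies
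\[ d(S)\le(K^4q/\epsilon_0^2)^{r-|S|}. \]

Let $t'=\lfloor\kappa\epsilon_0^2t\rfloor$ for a small constant $\kappa>0$. Suppose first that $t'<2r$. Then $\epsilon_0^2\le C/t$, and~\eqref{goal} follows from the trivial bounds $\epsilon\le t^{r-2}$ and $\rho_r(t)\ge1/(2rt)$.

Otherwise choose $t'$ vertices of $G$ at random, and put $\pi=t'/n\le\kappa\epsilon_0^2/q$. The expected number of good edges in the sample is at least $(M/2)(\pi/2)^r$. The expected number of pairs of good edges in the sample sharing at least two vertices is at most $2^rK^4\kappa M\pi^r$. The expected number of loose triangles is at most
\[ CMq^{2r-3}\pi^{3r-3}\le C\kappa M\pi^r. \]
For small $\kappa$, deletion leaves a linear $T^r$-free $r$-graph on $t'$ vertices with at least $cM\pi^r=c\epsilon t'^{\,r}/t^{r-2}$ edges. Taking $\lfloor t/t'\rfloor$ disjoint copies gives $\rho_r(t)\ge c\epsilon(t'/t)^{r-1}$, which implies~\eqref{goal}.
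\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-tri}]
For $r\ge4$, the first statement follows from Proposition~\ref{P-Phi} and Corollary~\ref{C-trans}, since $p\,b(p)\ge p\binom{n-1}{r-1}$.

For $r=3$, Proposition~\ref{P-Phi} and Corollary~\ref{C-decay} allow us to apply Proposition~\ref{P-trans} with $B=C(b(p)+p^{-1/2}n^2)$. The lower bound follows from Lemmas~\ref{L-low} and~\ref{L-blocks}.

The second statement follows from Proposition~\ref{P-RS}, because $pq^{r-2}=\Theta(p^{1/(2r-3)})$ and $pn^{r-1}\le L_r$.
\end{proof}

\section{Concluding Remarks}

\begin{itemize}
\item Our theorems reduce the random problems to deterministic ones, which are not all solved. We do not determine the Sidorenko gap of the loose $5$-cycle, or the order of $\rho_r$. By Theorem~\ref{T-tri}, a polynomial estimate for the $n^{o(1)}$ factor in~\eqref{known} amounts to a polynomial estimate for $\rho_r$.

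\item Condition~\eqref{reg} is used only to show that heavy sets are wasteful. The proof shows that it holds for a set of $r$ of density one whenever $\log(1/s_r)=o(r)$. We do not know whether $s_r$ can be positive for all $r$ and yet decay exponentially.

\item The term $L_3=p^{1/2}n^2$ in Theorem~\ref{T-tri} comes from covers by pairs of edges. It gives the order of $\ex(G^3_{n,p},T^3)$ whenever $p\ge\rho_3(t)^{6/5}$, and in particular when $p\to0$ sufficiently slowly. Proposition~\ref{P-Phi} shows that such covers give no advantage for $r\ge4$. It would be interesting to characterize the hypergraphs for which $\Phi(\tau)=O(b(\tau))$ holds for all $\tau$.
\end{itemize}

\end{document}
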